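\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\uQ}{\underline{\mathrm{Q}}}
\newcommand{\MaMu}{\mathsf{MaMu}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

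\title[Border subrank beyond geometric rank]{Border subrank of iterated matrix multiplication beyond geometric rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 68Q17, 16P10}
\keywords{border subrank, iterated matrix multiplication, structure tensor, geometric rank}

\begin{document}

\begin{abstract}
We improve the known bounds on the border subrank of the product of $k$ matrices of size $n\times n$. Chang, Gesmundo and Zuiddam placed it between $n^2/(k-1)$ and the geometric rank, which exceeds $n^2/2$ for every $k$. (1) We prove the upper bound $\max\{n,(e+o(1))\,n^2\ln\ln k/\ln k\}$, uniformly in $n$. (2) We prove that the border subrank is exactly $n$ beyond a threshold $k=n^{O(\log n)}$. More generally, for every unital associative algebra, the border subrank of the $k$-fold product stabilizes at the sum of the dimensions of the simple modules. (3) We show that the border subrank exceeds $n$ for all $k<\binom{n+1}{2}$, and we raise the lower bound by a factor approaching $27/16$ when $n\gg k\gg1$.
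\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{subrank} $\rmQ(T)$ of a tensor $T$ is the size of the largest unit tensor $\sum_a e_a\otimes\cdots\otimes e_a$ that can be obtained from $T$ by applying a linear map to each factor. Allowing limits of such maps gives the \emph{border subrank} $\uQ(T)$. Both notions go back to Strassen \cite{Str87}. All tensors and algebras in this paper are complex and finite-dimensional.

\subsection*{Iterated matrix multiplication}
Let $\MaMu^{(k)}_n$ be the tensor of order $k+1$ of the map $(X_1,\dots,X_k)\mapsto X_1\cdots X_k$ on $n\times n$ matrices. For $k=2$ its border subrank is $\lceil 3n^2/4\rceil$. The lower bound is Strassen's, and Kopparty--Moshkovitz--Zuiddam \cite{KMZ23} matched it by introducing geometric rank. For each fixed $k$, a construction of Vrana--Christandl \cite{VC17} shows that the border subrank has order $n^2$; see also \cite{CLVW20}. The dependence on $k$ was studied by Chang--Gesmundo--Zuiddam \cite[Thm.~4.1]{CGZ26}. For $k\ge3$ and $n\ge2$, writing $n=qk+p$ with $0\le p<k$, they proved
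\begin{equation}\label{eq:CGZ}
\frac{n^2}{k-1}\le \uQ(\MaMu^{(k)}_n)\le \frac12\bigl(n^2+nq+p(q+1)\bigr).
\end{equation}
The right-hand side is the exact value of the geometric rank. It is larger than $n^2/2$ however long the product is, so \eqref{eq:CGZ} does not decide whether long products retain a fixed fraction of $n^2$.

\subsection*{Long products in an algebra}
For a unital associative algebra $\calA$, let $T^{(k)}_\calA$ be the tensor of its $k$-fold product. It is shown in \cite[Sec.~2.4]{CGZ26} that $\uQ(T^{(k)}_\calA)$ is non-increasing in $k$, and therefore reaches a stable value $q_\infty$. Two problems are left open there: to express $q_\infty$ through other invariants of $\calA$, and to find the first $k$ at which it is reached for the matrix algebra. The value $q_\infty=n$ for the matrix algebra is stated there as well, but it does not follow from \eqref{eq:CGZ}, whose upper bound equals $\binom{n+1}{2}$ for all $k\ge n$.

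\subsection{Our contributions}
Put $\beta(t)=(4t)^{\log_2(4t)}$. We prove the following.
\begin{enumerate}
\item \textbf{Decay with the number of factors.} For all $n$,
\[
\uQ(\MaMu^{(k)}_n)\le\max\Bigl\{n,\ (e+o(1))\frac{\ln\ln k}{\ln k}\,n^2\Bigr\},
\]
where the term $o(1)$ depends only on $k$ (Theorem~\ref{thm:main}). Hence the ratio between geometric rank and border subrank tends to infinity whenever $n$ and $k$ both do. For $k\ge2n$ we also obtain the bound $\max\{n,\,22n^2\,2^{-\sqrt{\log_2(k/2n)}}\}$ (Theorem~\ref{thm:long}).

\item \textbf{The stable value.} For every unital associative algebra, $q_\infty$ is the sum of the dimensions of its simple modules (Theorem~\ref{thm:stable}). The proof is effective, and gives
\[
\uQ(\MaMu^{(k)}_n)=n\qquad\text{for }k\ge n\,\beta(n+1).
\]
In the language of \cite{CLVW20}, an $r$-level GHZ state on a long enough ring is not a limit of matrix product states of bond dimension less than $r$.

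\item \textbf{Lower bounds.} We have $\uQ(\MaMu^{(k)}_n)\ge n+s$ whenever $s(s+2k)\le n(n+1)$, and $\uQ(\MaMu^{(k)}_n)\ge(\frac{27}{16}-o(1))\,n^2/k$ when $k$ is large and $n$ is large in terms of $k$ (Theorem~\ref{thm:lower}). In particular, the first $k$ with border subrank $n$ lies between $\binom{n+1}{2}$ and $n^{O(\log n)}$.
\end{enumerate}

Thus neither side of \eqref{eq:CGZ} is asymptotically sharp for large $k$. We expect the correct order of magnitude to be $n+n^2/k$. We do not prove this: in the range where $k$ is large but below $n\beta(n+1)$, our upper bounds decay much more slowly than $1/k$.

\section{Preliminaries and limits of minors}

This section fixes a normal form for degenerations, and reduces upper bounds for matrix multiplication to a statement about minors.

\subsection{Degenerations over Laurent series}
Let $\calO=\bbC[[\eps]]$ and $K=\bbC((\eps))$, with valuation $\val$. We write $f\equiv g$ if $f$ and $g$ lie in $\calO$ and agree modulo $\eps$, and we use the same notation coefficientwise for polynomials. Put $[r]=\{1,\dots,r\}$ and $\calA_K=K\otimes\calA$.

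Every degeneration can be realized by linear maps with entries in $K$; see \cite[Thm.~20.24]{BCS97}, whose proof applies to tensors of any order. So if $\uQ(T^{(k)}_\calA)\ge r$, there are elements $A_{j,a}\in\calA_K$ and $K$-linear forms $\lambda_a$ on $\calA_K$, for $j\in[k]$ and $a\in[r]$, such that
\begin{equation}\label{eq:open}
\lambda_{a_0}(A_{1,a_1}\cdots A_{k,a_k})\equiv\delta(a_0,\dots,a_k).
\end{equation}
Here $\delta$ is $1$ if all its arguments are equal and $0$ otherwise. For $\calA=\Mat_n(\bbC)$ we write $\lambda_a(X)=\tr(A_{0,a}X)$, and \eqref{eq:open} takes the cyclic form
\begin{equation}\label{eq:cyclic}
\tr(A_{0,a_0}A_{1,a_1}\cdots A_{k,a_k})\equiv\delta(a_0,\dots,a_k).
\end{equation}
Conversely, matrices of Laurent polynomials satisfying \eqref{eq:cyclic} show that $\uQ(\MaMu^{(k)}_n)\ge r$. We call the index $j$ a \emph{position}.

\subsection{Visible sets}
Fix matrices satisfying \eqref{eq:cyclic} and an integer $t\ge2$. For each position $j$, form the matrix of linear forms
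\[
X_j(x)=x_1A_{j,1}+\cdots+x_rA_{j,r}.
\]
Let $D_j\subseteq K[x]_t$ be the $K$-span of its $t\times t$ minors, where the subscript $t$ denotes forms of degree $t$. The quotient of $\calO[x]_t$ by $D_j\cap\calO[x]_t$ is torsion-free, hence free. Therefore the reduction $\overline D_j\subseteq\bbC[x]_t$ of $D_j\cap\calO[x]_t$ modulo $\eps$ satisfies
\begin{equation}\label{eq:dim}
\dim_\bbC\overline D_j=\dim_KD_j\le\binom nt^2.
\end{equation}
Passing to limits of spaces of forms in this way is familiar from border apolarity \cite{BB21}.

We call a $t$-element set $S\subseteq[r]$ \emph{visible} at $j$ if the monomial $x^S=\prod_{a\in S}x_a$ belongs to $\overline D_j$.

\begin{lemma}\label{lem:count}
Let $2\le t\le n+1$. Suppose that every $t$-element subset of $[r]$ is visible at $k/2$ or more of the positions $1,\dots,k$. Then
\[
r\le\max\{n,\,(2/t!)^{1/t}n^2\}\le\max\{n,\,en^2/t\}.
\]
If $t=n+1$, then $r\le n$.
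\end{lemma}

\begin{proof}
At some position, at least half of the $t$-element subsets are visible. Distinct monomials are linearly independent, so \eqref{eq:dim} gives $\binom rt\le2\binom nt^2$. For $t=n+1$ this says $r\le n$. For $t\le n\le r$ it reads
\[
r^t\prod_{i=0}^{t-1}\Bigl(1-\frac ir\Bigr)\le\frac{2n^{2t}}{t!}\prod_{i=0}^{t-1}\Bigl(1-\frac in\Bigr)^2.
\]
The product on the left is positive and at least the product on the right, so $r^t\le2n^{2t}/t!$. Finally, $t!\ge2(t/e)^t$.
\end{proof}

For the degenerations in Section~\ref{sec:lower}, the indices $a$ are lines in the plane, and a set can be invisible at a position $j\ge1$ only if its lines have a nontrivial way to exchange endpoints there without increasing the total length. Lemma~\ref{lem:count} thus plays the role that the crossing lemma plays in Sz\'ekely's proof of the Szemer\'edi--Trotter theorem \cite{Sze97}. This analogy is not used in the proofs.

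\section{Iterated matrix multiplication}

Our main upper bound is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $t\ge2$ be integers. If $k\ge4\lceil t!\ln (t!)\rceil$, then
\[
\uQ(\MaMu^{(k)}_n)\le\max\{n,\,(2/t!)^{1/t}n^2\}.
\]
In particular, as $k\to\infty$ and uniformly in $n$,
\[
\uQ(\MaMu^{(k)}_n)\le\max\Bigl\{n,\ (e+o(1))\frac{\ln\ln k}{\ln k}\,n^2\Bigr\}.
\]
\end{theorem}

For example, $t=5$ gives the bound $\max\{n,\,0.441\,n^2\}$ for $k\ge2300$. The theorem follows from Lemma~\ref{lem:count} and a bound, independent of $n$ and $r$, on the number of positions where a set is invisible.

\begin{proposition}\label{prop:visible}
Assume \eqref{eq:cyclic}, let $t\ge2$, and put $m=\lceil t!\ln(t!)\rceil$. Every $t$-element subset of $[r]$ is invisible at fewer than $2m$ positions.
\end{proposition}

To prove it, we insert permutations into the $t$-th tensor power of \eqref{eq:cyclic}, as in the theory of trace identities of Razmyslov and Procesi \cite{Raz74,Pro76}. Each invisible position gives linear relations among the resulting traces. These traces may have poles in $\eps$, unless the inserted permutations have product one. The next lemma eliminates all the uncontrolled traces at once.

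\begin{lemma}\label{lem:group}
Let $G$ be a nontrivial finite group, let $m\ge|G|\ln|G|$, and put
\[
\Gamma=\{(h_1,\dots,h_m)\in G^m:h_1\cdots h_m=1\}.
\]
There is a function $f:\Gamma\to\bbC$ with $f(1,\dots,1)=1$ and the following property. If $\Psi:G^m\to K$ sums to zero over each variable, for all values of the other variables, then
\[
\sum_{h\in\Gamma}f(h)\Psi(h)=0.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the space of complex functions on $G^m$ that sum to zero over each variable. The functions $\Psi$ in the statement form $K\otimes Z$, so it suffices to treat $\Psi\in Z$. We have
\[
\dim Z=(|G|-1)^m<|G|^me^{-m/|G|}\le|G|^{m-1}=|\Gamma|.
\]
Hence some nonzero $f:\Gamma\to\bbC$ annihilates $Z$.

For $g_1,\dots,g_{m-1}\in G$ and $g_0=g_m=1$, the substitution $h_i\mapsto g_{i-1}h_ig_i^{-1}$ preserves both $\Gamma$ and $Z$. Given $h\in\Gamma$ with $f(h)\ne0$, the choice $g_i=h_1\cdots h_i$ moves $h$ to $(1,\dots,1)$. Translating and rescaling $f$ finishes the proof.
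\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:visible}]
For $\bfa=(a_1,\dots,a_t)\in[r]^t$, write $x_\bfa=x_{a_1}\cdots x_{a_t}$ and $A_{j,\bfa}=A_{j,a_1}\otimes\cdots\otimes A_{j,a_t}$. Multiplying $t$ instances of \eqref{eq:cyclic} gives
\begin{equation}\label{eq:power}
\tr(A_{0,\bfa_0}\cdots A_{k,\bfa_k})\equiv\delta(\bfa_0,\dots,\bfa_k).
\end{equation}
Let $G$ be the symmetric group on $t$ letters, acting on $(K^n)^{\otimes t}$ and on $[r]^t$ by permuting the factors. Then $gA_{j,\bfa}g^{-1}=A_{j,g\bfa}$ for $g\in G$.

Suppose that $S$ is invisible at $2m$ positions, and let $\bfs\in[r]^t$ list its elements. The tuples $g\bfs$, for $g\in G$, are distinct. Choose every second one of the $2m$ positions, and call the chosen ones $j_1<\dots<j_m$. In the cyclic order, each $j_i$ is followed by a nonempty run of unchosen positions. Let $Y_i$ be the ordered product of the matrices $A_{j,\bfs}$ over this run.

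Since $x^S\notin\overline D_{j_i}$, the class of $x^S$ in the free module $\calO[x]_t/(D_{j_i}\cap\calO[x]_t)$ is nonzero modulo $\eps$, so it is part of a basis. Thus there is a $K$-linear form $\mu_i$ on $K[x]_t$ with
\[
\mu_i(D_{j_i})=0,\qquad\mu_i(\calO[x]_t)\subseteq\calO,\qquad\mu_i(x^S)=1.
\]
Applying $\mu_i$ to every entry of $X_{j_i}(x)^{\otimes t}$ gives the matrix
\[
U_i=\sum_{\bfa\in[r]^t}\mu_i(x_\bfa)A_{j_i,\bfa}.
\]
Each entry of $X_{j_i}(x)^{\otimes t}\sum_{h\in G}\sgn(h)h$ is zero or, up to sign, a $t\times t$ minor of $X_{j_i}(x)$. Consequently
\begin{equation}\label{eq:kill}
U_i\sum_{h\in G}\sgn(h)h=0.
\end{equation}
This is an exact identity over $K$. It shows that the function
\[
\Psi(h_1,\dots,h_m)=\sgn(h_1\cdots h_m)\,\tr(U_1h_1Y_1\,U_2h_2Y_2\cdots U_mh_mY_m)
\]
sums to zero over each variable.

Now let $h\in\Gamma$ and put $g_i=h_1\cdots h_i$, so that $g_m=1$. The matrices $U_i$ commute with $G$, because $x_{g\bfa}=x_\bfa$. Therefore
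\[
\Psi(h)=\tr\bigl(U_1(g_1Y_1g_1^{-1})\cdots U_m(g_mY_mg_m^{-1})\bigr).
\]
The matrix $g_iY_ig_i^{-1}$ is a nonempty product of matrices $A_{j,g_i\bfs}$. Expanding the $U_i$ expresses $\Psi(h)$ as an $\calO$-linear combination of traces of the form \eqref{eq:power}. A term survives modulo $\eps$ only if all its tuples equal $g_m\bfs=\bfs$. This forces $g_i=1$ for every $i$, and then the coefficient of the surviving term is $\prod_i\mu_i(x^S)=1$. Hence $\Psi(1,\dots,1)\equiv1$, and $\Psi(h)\equiv0$ for all other $h\in\Gamma$.

With $f$ as in Lemma~\ref{lem:group}, we obtain $0=\sum_{h\in\Gamma}f(h)\Psi(h)\equiv1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take matrices satisfying \eqref{eq:cyclic} with $r=\uQ(\MaMu^{(k)}_n)$, and let $t'=\min\{t,n+1\}$. By Proposition~\ref{prop:visible}, every $t'$-element set is invisible at fewer than $k/2$ positions. Lemma~\ref{lem:count} gives the first bound. The second follows because the largest $t$ with $4\lceil t!\ln(t!)\rceil\le k$ is $(1+o(1))\ln k/\ln\ln k$.
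\end{proof}

\begin{remark}
Sharpening Lemma~\ref{lem:group} cannot improve the asymptotic bound, since its conclusion requires $m\ge|G|$. Indeed, extend $f$ by zero to $G^m$, and let $P_i$ be the operator that averages over the $i$-th variable. The $P_i$ are commuting orthogonal projections with $\prod_i(1-P_i)f=0$. Every coordinate line meets $\Gamma$ exactly once, so $\|f\|^2\le\sum_i\|P_if\|^2=m\|f\|^2/|G|$.
\end{remark}

\section{The stable value of border subrank}

Let $\calA$ be a unital associative algebra. Denote by $\rho$ the sum of the dimensions of its simple right modules, taken up to isomorphism, and by $\ell$ the length of $\calA$ as a right module over itself. For $\calA=\Mat_n(\bbC)$ we have $\rho=\ell=n$. Recall that $\beta(t)=(4t)^{\log_2(4t)}$. We prove two results in this section.

\begin{theorem}\label{thm:stable}
If $k\ge\ell\,\beta(\rho+1)$, then
\[
\rmQ(T^{(k)}_\calA)=\uQ(T^{(k)}_\calA)=\rho.
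\]
In particular, $\uQ(\MaMu^{(k)}_n)=n$ for $k\ge n\,\beta(n+1)$.
\end{theorem}

\begin{theorem}\label{thm:long}
If $t\ge2$ and $k\ge2n\,\beta(t)$, then $\uQ(\MaMu^{(k)}_n)\le\max\{n,\,en^2/t\}$. In particular, for $k\ge2n$,
\[
\uQ(\MaMu^{(k)}_n)\le\max\Bigl\{n,\ 22\,n^2\,2^{-\sqrt{\log_2(k/2n)}}\Bigr\}.
\]
\end{theorem}

The plan is to find, for each index $a$, a sequence of non-archimedean norms in which $a$ occupies one basis vector. We then merge these sequences, at the cost of shortening them.

\subsection{Chains of norms}
Fix data satisfying \eqref{eq:open}. Let $V$ be the direct sum of one copy of each simple right $\calA$-module, with scalars extended to $K$. It is a right $\calA_K$-module of dimension $\rho$.

We write norms additively. A \emph{norm} on $V$ is a function of the form
\[
\nu\Bigl(\sum_ic_ie_i\Bigr)=\min_i\bigl(\val(c_i)+w_i\bigr),
\]
where $(e_i)$ is a basis and the $w_i$ are real numbers. Such a basis is \emph{adapted} to $\nu$. For $c\in\bbR$, put $\gr^c\nu=\{\nu\ge c\}/\{\nu>c\}$. This is a complex vector space with one basis vector for each $e_i$ such that $\nu(e_i)\in c+\bbZ$. The following fact goes back to Goldman--Iwahori \cite{GI63}.

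\begin{lemma}\label{lem:common}
Any two norms on $V$ have a common adapted basis.
\end{lemma}

\begin{proof}
Let $(e_i)$ and $(f_l)$ be adapted to $\nu$ and $\nu'$, and write $e_i=\sum_lg_{il}f_l$. Choose $(i,l)$ minimizing $\val(g_{il})+\nu'(f_l)-\nu(e_i)$. Replace $e_{i'}$ by $e_{i'}-(g_{i'l}/g_{il})e_i$ for each $i'\ne i$, and replace $f_l$ by $e_i/g_{il}$. By minimality, both bases remain adapted. They now share a vector up to scaling, and their remaining vectors span the same hyperplane. Conclude by induction on the dimension.
\end{proof}

Let $I\subseteq\{0,\dots,k\}$ be an interval of integers. A \emph{step} of $I$ is an index $j$ with $j-1,j\in I$. A \emph{chain} on $I$ is a sequence of norms $(\nu_j)_{j\in I}$ such that
\[
\nu_j(vA_{j,b})\ge\nu_{j-1}(v)
\]
for every step $j$, every $b\in[r]$ and every $v\in V$. The chain \emph{isolates} $a\in[r]$ if, for some $c\in\bbR$, all the spaces $\gr^c\nu_j$ are one-dimensional and, at every step, the map $\gr^c\nu_{j-1}\to\gr^c\nu_j$ induced by $A_{j,b}$ is nonzero exactly when $b=a$. These properties pass to subintervals.

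We will use these definitions in coordinates. Let $\calB_j$ be any basis adapted to $\nu_j$. For $e\in\calB_{j-1}$ and $f\in\calB_j$, let $v_b(e,f)$ be the valuation of the coefficient of $f$ in $eA_{j,b}$. The norms form a chain if and only if
\begin{equation}\label{eq:chain}
\nu_{j-1}(e)\le v_b(e,f)+\nu_j(f)
\end{equation}
always holds. The chain isolates $a$ if and only if there are vectors $e^a_j\in\calB_j$, for $j\in I$, with the following properties.
\begin{enumerate}
\item[(i)] No other vector of $\calB_j$ has norm in $\nu_j(e^a_j)+\bbZ$.
\item[(ii)] At every step, \eqref{eq:chain} is an equality for $(e,f)=(e^a_{j-1},e^a_j)$ exactly when $b=a$.
\end{enumerate}
If $I$ has a step, two distinct isolated indices have values of $c$ that differ modulo $\bbZ$, since the induced maps on $\gr^c$ determine the index. Their vectors $e^a_j$ are then distinct.

For a nonempty set $S\subseteq[r]$, let $N(S)$ be the least number of parts in a partition of $\{0,\dots,k\}$ into intervals, each carrying a chain that isolates every element of $S$.

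\begin{lemma}\label{lem:one}
For every $a\in[r]$, we have $N(\{a\})\le\ell$.
\end{lemma}

\begin{proof}
Let $M_j\subseteq\calA_K$ be the $\calO$-span of the products $A_{1,a_1}\cdots A_{j,a_j}$, with $M_0=\calO\cdot1$. By \eqref{eq:open}, the formula
\[
\varphi_j(X)=\lambda_a(XA_{j+1,a}\cdots A_{k,a})\bmod\eps
\]
defines a surjective $\calO$-linear map $M_j\to\bbC$, and
\begin{equation}\label{eq:point}
\varphi_j(XA_{j,b})=\delta(a,b)\,\varphi_{j-1}(X)\qquad\text{for }X\in M_{j-1}.
\end{equation}
Extend a composition series of the right module $\calA$ to $K$, obtaining $0=J_0\subset\dots\subset J_\ell=\calA_K$. Let $\iota(j)$ be the least $i$ with $\varphi_j(M_j\cap J_i)\ne0$. By \eqref{eq:point} with $b=a$, the function $\iota$ is non-increasing. Its level sets therefore partition $\{0,\dots,k\}$ into at most $\ell$ intervals.

Consider the interval on which $\iota=i$. Identify $J_i/J_{i-1}$ with a submodule of $V$, and let $L_j\subseteq V$ be the image of $M_j\cap J_i$. Then $L_{j-1}A_{j,b}\subseteq L_j$, and $\varphi_j$ descends to a surjection $L_j\to\bbC$.

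Choose successively finitely generated $\calO$-modules $F_j$ that span $V$ and satisfy $F_{j-1}A_{j,b}\subseteq F_j$ for all $b$. After multiplying all of them by a common power of $\eps$, we have $F_j\cap L_j\subseteq\eps L_j$. Hence $\varphi_j$ extends to $L_j+F_j$ by zero on $F_j$, and the extension still satisfies \eqref{eq:point}.

Choose an $\calO$-basis $\calB_j$ of $L_j+F_j$ on which $\varphi_j$ takes the value $1$ at one vector $e^a_j$ and $0$ at the others. Give $e^a_j$ norm $0$ and the other vectors norm $1/2$. All valuations $v_b(e,f)$ are nonnegative. By \eqref{eq:point}, the valuation $v_b(e,e^a_j)$ is $0$ if $e=e^a_{j-1}$ and $b=a$, and is at least $1$ otherwise. This proves \eqref{eq:chain}, (i) and (ii).
\end{proof}

\subsection{Merging two chains}

\begin{lemma}\label{lem:merge}
For disjoint nonempty sets $S,S'\subseteq[r]$,
\[
N(S\cup S')\le\bigl(2|S||S'|+1\bigr)\bigl(N(S)+N(S')\bigr).
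\]
\end{lemma}

\begin{proof}
The common refinement of the two partitions has fewer than $N(S)+N(S')$ intervals. Fix one of them. It carries a chain $(\nu_j)$ isolating the elements of $S$ and a chain $(\nu'_j)$ isolating those of $S'$. By Lemma~\ref{lem:common}, choose bases $\calB_j$ adapted to both. For $a\in S\cup S'$, let $e^a_j\in\calB_j$ be the vectors given by (i) and (ii) for the chain that isolates $a$.

For $e\in\calB_j$ put $\gamma_j(e)=\nu_j(e)-\nu'_j(e)$, and write $\gamma^a_j=\gamma_j(e^a_j)$. If $a\in S$, then \eqref{eq:chain} for $(e^a_{j-1},e^a_j)$ and $b=a$ is an equality for $\nu$ and an inequality for $\nu'$. So $\gamma^a_j$ is non-increasing in $j$. Likewise $\gamma^{a'}_j$ is non-decreasing for $a'\in S'$. The sign of $\gamma^a_j-\gamma^{a'}_j$, taken in $\{-,0,+\}$, thus changes at most twice. We can therefore split the interval into at most $2|S||S'|+1$ subintervals on which all these signs are constant. It remains to construct a chain isolating $S\cup S'$ on each such subinterval $I$.

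Let $R_a\subset\bbR$ be the convex hull of $\{\gamma^a_j:j\in I\}$. For $a\in S$ and $a'\in S'$, monotonicity and constancy of the sign show that
\begin{equation}\label{eq:ranges}
R_a\cap R_{a'}=\emptyset,\quad\text{or}\quad R_a=R_{a'}\text{ is a single point}.
\end{equation}
Put $\Omega=\bigcup_{a\in S}R_a$ and $\Omega'=\bigcup_{a'\in S'}R_{a'}$. For a parameter $\theta\in[0,1]$, let $h:\bbR\to\bbR$ be the continuous piecewise linear function with $h(0)=0$ whose slope is, almost everywhere, $1$ on $\Omega$, $0$ on $\Omega'$ and $\theta$ elsewhere. Define a norm with adapted basis $\calB_j$ by
\[
\nu''_j(e)=\nu'_j(e)+h(\gamma_j(e))=\nu_j(e)+g(\gamma_j(e)),\qquad\text{where }g(z)=h(z)-z.
\]
The function $(x,y)\mapsto y+h(x-y)$ is non-decreasing in both variables, and adding a constant to both variables adds that constant to its value. Hence \eqref{eq:chain} for $\nu$ and $\nu'$ implies \eqref{eq:chain} for $\nu''$, so $(\nu''_j)$ is a chain.

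Let $a\in S$. Since $g$ is constant on $R_a$, property (ii) passes from $\nu$ to $\nu''$. To check (i), take $e\in\calB_j$ different from $e^a_j$, and let $\Sigma$ be the segment with endpoints $\gamma_j(e)$ and $\gamma^a_j$. There are two cases.

If $\Sigma\setminus(\Omega\cup\Omega')$ has positive length, then $\nu''_j(e)-\nu''_j(e^a_j)$ is a nonconstant affine function of $\theta$. It is an integer for only finitely many $\theta\in[0,1]$.

Otherwise $\Sigma$ is covered by two closed sets: the set $\Omega$, and the union of those $R_{a'}$, $a'\in S'$, that have positive length. These two sets are disjoint by \eqref{eq:ranges}. Since $\Sigma$ is connected and contains $\gamma^a_j\in\Omega$, it lies in $\Omega$. So $g$ is constant on $\Sigma$, and
\[
\nu''_j(e)-\nu''_j(e^a_j)=\nu_j(e)-\nu_j(e^a_j)\notin\bbZ.
\]

The same argument applies to the elements of $S'$, with $\nu'$ and $h$ in place of $\nu$ and $g$. For all but finitely many $\theta$, the chain $(\nu''_j)$ therefore isolates every element of $S\cup S'$.
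\end{proof}

\begin{corollary}\label{cor:N}
Every nonempty set $S\subseteq[r]$ satisfies $N(S)\le\ell\,\beta(|S|)$.
\end{corollary}

\begin{proof}
Let $N_i$ be the maximum of $N(S)$ over nonempty sets of size at most $2^i$. Lemmas~\ref{lem:one} and~\ref{lem:merge} give $N_0\le\ell$ and $N_i\le(4^i+2)N_{i-1}\le2^{2i+1}N_{i-1}$. Hence $N_i\le\ell\,2^{(i+1)^2}$. For $i=\lceil\log_2|S|\rceil$ we have $i+1\le\log_2(4|S|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Wedderburn's principal theorem, $\calA$ contains a subalgebra isomorphic to its semisimple quotient. The diagonal matrices in this product of matrix algebras form a subalgebra $\bbC^\rho$. Restricting to it gives $\rmQ(T^{(k)}_\calA)\ge\rho$ for every $k$.

Suppose that $\uQ(T^{(k)}_\calA)>\rho$, and take data satisfying \eqref{eq:open} with $r=\rho+1$. Corollary~\ref{cor:N} gives $N([r])\le k$. So some interval with a step carries a chain isolating all of $[r]$. This produces $\rho+1$ distinct vectors in a basis of $V$, which is impossible.
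\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Take matrices satisfying \eqref{eq:cyclic} with $r=\uQ(\MaMu^{(k)}_n)$. Here $V=K^n$ is the space of row vectors. We claim that $S$ is visible at every step $j$ of an interval carrying a chain that isolates the elements of $S$.

For $a\in S$, rescale $e^a_{j-1}$ and $e^a_j$ by powers of $\eps$ so that they have the same norm $c_a$. Write $X_j(x)$ in the bases $\calB_{j-1}$ and $\calB_j$, and take the submatrix with rows $e^a_{j-1}$ and columns $e^{a'}_j$, for $a,a'\in S$. Its determinant lies in $D_j$ by the Cauchy--Binet formula. By \eqref{eq:chain}, the coefficients of the entry $(a,a')$ have valuation at least $c_a-c_{a'}$. For $a\ne a'$ this inequality is strict, because $c_a-c_{a'}\notin\bbZ$. Every nonidentity permutation thus contributes an element of $\eps\calO[x]$ to the determinant. By (ii), the entry $(a,a)$ reduces to a nonzero multiple of $x_a$. So the determinant reduces to a nonzero multiple of $x^S$, which proves the claim.

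Put $t'=\min\{t,n+1\}$. By Corollary~\ref{cor:N}, every $t'$-element set is invisible at fewer than $n\beta(t')\le k/2$ of the positions $1,\dots,k$. Lemma~\ref{lem:count} gives the first bound.

For the second, put $y=2^{\sqrt{\log_2(k/2n)}}$. If $y<8$, it follows from the trivial bound $n^2$. Otherwise take $t=\lfloor y/4\rfloor$. Then $t\ge\max\{2,y/8\}$ and $2n\beta(t)\le k$, and we conclude because $8e<22$.
\end{proof}

\section{Lower bounds from configurations of lines}\label{sec:lower}

We now improve the left-hand side of \eqref{eq:CGZ} at both ends of the range of $k$.

\begin{theorem}\label{thm:lower}
The following lower bounds hold.
\begin{enumerate}
\item If $n,k,s$ are positive integers with $s(s+2k)\le n(n+1)$, then $\uQ(\MaMu^{(k)}_n)\ge n+s$. In particular, $\uQ(\MaMu^{(k)}_n)>n$ for all $k<\binom{n+1}{2}$.
\item We have
\[
\liminf_{k\to\infty}\ \liminf_{n\to\infty}\ \frac{k}{n^2}\,\uQ(\MaMu^{(k)}_n)\ge\frac{27}{16}.
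\]
\end{enumerate}
\end{theorem}

For $n=2$ the range $k<\binom{n+1}{2}$ is optimal, since $\uQ(\MaMu^{(3)}_2)=2$ by \cite[Sec.~4]{CGZ26}. Both parts rest on the next lemma. Its idea, that Euclidean lengths turn the lines of a point-line configuration into unique shortest paths, was used by Coppersmith--Elkin \cite{CE06} for distance preservers.

\begin{lemma}\label{lem:lines}
Suppose that on each of $r$ distinct lines $L\subset\bbR^2$ we are given points $P_0(L),\dots,P_k(L)$ with strictly increasing abscissas. If each function $P_j$ takes at most $n$ values, then $\uQ(\MaMu^{(k)}_n)\ge r$.
\end{lemma}

\begin{proof}
For $j\in[k]$, let $w_j(L)$ be the length of the $j$-th segment $[P_{j-1}(L),P_j(L)]$ of $L$. Call a sequence of lines $(L_0,\dots,L_k)$ \emph{closed} if the $j$-th segments of the lines $L_j$, for $j=1,\dots,k$, concatenate to a path from $P_0(L_0)$ to $P_k(L_0)$. For a nonconstant closed sequence this path is not contained in $L_0$, so
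\[
\sum_{j=1}^kw_j(L_j)>\sum_{j=1}^kw_j(L_0).
\]
These are finitely many strict homogeneous linear inequalities. We may therefore replace the numbers $w_j(L)$ by integers that satisfy them.

Label the values of $P_j$ injectively by elements of $[n]$, and let $\pi_j(L)$ be the label of $P_j(L)$. With $E_{u,v}$ denoting the matrix units, set
\[
A_{j,L}=\eps^{w_j(L)}E_{\pi_{j-1}(L),\pi_j(L)}\quad(j\in[k]),\qquad
A_{0,L}=\eps^{-\sum_jw_j(L)}E_{\pi_k(L),\pi_0(L)}.
\]
The trace of $A_{0,L_0}\cdots A_{k,L_k}$ is $1$ for a constant sequence, a positive power of $\eps$ for any other closed sequence, and $0$ otherwise. So \eqref{eq:cyclic} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Let $r=n+s$, and take the lines $y=a\tau-a^2$ for $a\in[r]$, in the plane with coordinates $(\tau,y)$. The lines $a$ and $b$ cross at $\tau=a+b$, so each line takes part in at most one crossing with a given abscissa. For $c\ge1$, an integer abscissa $\tau$ has at least $c$ crossings exactly when $2c+1\le\tau\le2r-2c+1$.

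At each abscissa, form as many disjoint groups of $s$ crossings as possible. By the trapezoid rule for a convex function, the total number of groups is
\[
\sum_{i\ge1}\max\{2r+1-4is,\,0\}\ge\frac{(2r+1)^2}{8s}-\frac{2r+1}{2}=\frac{(2n+1)^2-4s^2}{8s}>k.
\]
Choose $k+1$ groups and number them $0,\dots,k$ by non-decreasing abscissa. If $L$ takes part in a crossing of the $j$-th group, let $P_j(L)$ be that crossing. Otherwise let $P_j(L)$ be a point of $L$ with abscissa close to that of the group. A line occurs in at most one group at each abscissa, so the free points can be chosen to make the abscissas strictly increasing along every line. Each $P_j$ takes at most $r-s=n$ values, and Lemma~\ref{lem:lines} applies. The last assertion is the case $s=1$.
\end{proof}

For the second part we use lines with integer coefficients and points whose abscissas are fractions of small denominator, as in lattice constructions for point-line incidences \cite{BST22}. A larger denominator produces more points. We make the sets of points $P_j(L)$ run obliquely across many abscissas, so that only the average denominator matters.

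\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Fix $0<\eta<1/10$, and choose $B$ with $2\arctan B\ge(1-\eta)\pi$. Euler's function satisfies $\sum_{d\le Y}\phi(d)\sim3Y^2/\pi^2$ and $\sum_{d\le Y}d\phi(d)\sim2Y^3/\pi^2$. So we can fix $Q\ge\sqrt{1+B^2}$ such that, for all real $Y\ge Q/\sqrt{1+B^2}$,
\begin{equation}\label{eq:euler}
\sum_{d\le Y}\phi(d)\ge(1-\eta)\frac{3Y^2}{\pi^2},\qquad
\sum_{d\le Y}d\phi(d)\le(1+\eta)\frac{2Y}{3}\sum_{d\le Y}\phi(d).
\end{equation}
Implied constants below depend only on $\eta,B,Q$. Set
\[
T=\frac{\pi k}{3(1-7\eta)Q^2},\qquad R=(1-3\eta)\frac{3n}{4Q},\qquad w(\tau)=\sqrt{1+\tau^2/T^2}.
\]

Let $\tau_1<\dots<\tau_M$ be the rational numbers in $[-BT,BT]$ whose reduced denominators $d_i$ satisfy $d_i\le Q/w(\tau_i)$. All integers in this range occur, so consecutive terms differ by at most $1$. The function $\lfloor Q/w\rfloor$ is constant on all but $O(1)$ of the intervals $[z,z+1]$ with $z\in\bbZ$, and each such interval contains $O(1)$ of the $\tau_i$. Since $[z,z+1)$ contains $\phi(d)$ fractions of reduced denominator $d$, we can apply \eqref{eq:euler} on each unit interval where $\lfloor Q/w\rfloor$ is constant. This gives
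\begin{equation}\label{eq:M}
M\ge(1-\eta)\frac{3Q^2}{\pi^2}\int_{-BT}^{BT}\frac{d\tau}{w(\tau)^2}-O(1)\ge(1-\eta)^2\frac{3Q^2T}{\pi}-O(1)
\end{equation}
and, for every set $H$ of consecutive indices,
\begin{equation}\label{eq:average}
\sum_{i\in H}d_iw(\tau_i)\le(1+\eta)\frac{2Q}{3}|H|+O(1).
\end{equation}

Take the lines $y=u+v\tau$ with $(u,v)\in\bbZ^2$ and $u^2+T^2v^2\le R^2$. Along such a line, with $\vartheta=\arctan(\tau/T)$,
\[
\frac{y}{Rw(\tau)}=\frac{u\cos\vartheta+Tv\sin\vartheta}{R}.
\]
This function of $\tau$ has absolute value at most $1$ and is Lipschitz with constant $1/T$. Assign to the point $(\tau_i,y)$ the number
\[
\xi=(1-\eta)i+\eta T\,\frac{y}{Rw(\tau_i)}.
\]
Along each line, $\xi$ increases by an amount in $[1-2\eta,1]$ when $i$ increases by one. It starts below $1+\eta T$ and ends at $(1-\eta)M-\eta T$ or above. For every integer $j$ between these two bounds, each line $L$ therefore has a point $P_j(L)$ with $j\le\xi<j+1$, and the abscissas of these points increase strictly with $j$. By \eqref{eq:M}, the number of such integers is at least $(1-6\eta)3Q^2T/\pi-O(1)$. This is at least $k+1$ for large $k$.

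Fix such a $j$. The index $i$ of $P_j(L)$ satisfies $j-\eta T\le(1-\eta)i\le j+1+\eta T$, so it lies in a set $H$ of at most $2\eta T/(1-\eta)+O(1)$ consecutive indices. For each $i$, the ordinate lies in $d_i^{-1}\bbZ$ and in an interval of length $Rw(\tau_i)/(\eta T)$. By \eqref{eq:average}, the number of values of $P_j$ is at most
\[
\sum_{i\in H}\Bigl(\frac{Rd_iw(\tau_i)}{\eta T}+1\Bigr)\le\Bigl(\frac{(1+\eta)(1-3\eta)}{1-\eta}+O(1/T)\Bigr)n+O(T).
\]
This is at most $n$ when $k$ is large and $n$ is large in terms of $k$.

Lemma~\ref{lem:lines} now applies. For fixed $k$ and $n\to\infty$, the number of lines is asymptotic to the area of the ellipse, which is
\[
\frac{\pi R^2}{T}=(1-3\eta)^2(1-7\eta)\,\frac{27}{16}\cdot\frac{n^2}{k}.
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
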